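\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcounter{prop}[section]
\renewcommand{\theprop}{\thesection.\arabic{prop}}
\newenvironment{mth}[1]{\refstepcounter{prop}\medskip\par\noindent
{\bf\theprop.\ \ #1:}\ \itshape}{\medskip\par}
\newcommand{\npar}[1]{\refstepcounter{prop}\medskip\par\noindent{\bf\theprop.\ \ #1}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\square$\medskip\par}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\Defres}{Defres}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf The rank of the unit group}\vspace{2ex}
\centerline{\Large\bf of the Burnside ring of a symmetric group}\vspace{3ex}

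{\footnotesize\noindent
{\bf Abstract:} Let $r(G)$ be the rank of the group of units of the Burnside ring of a finite group $G$. The main theorem states that $r(S_n)$ and $r(A_n)$ are equal to $3^{n^2/36+o(n^2)}$, and that this is also an upper bound for every permutation group of degree~$n$. It rests on an enumeration theorem: $S_n$ has $3^{n^2/36+o(n^2)}$ subgroups generated by elements of odd order. We also prove that the upper bound for $r(G)$ conjectured by Boltje and Pfeiffer holds for all finite groups up to an additive error $|G|^{22\sqrt{\log_2|G|}}$. It holds without error for symmetric and alternating groups of large degree, and for almost simple classical groups of large dimension over any finite field.\par}

\section{Introduction}
The units of the Burnside ring $B(G)$ of a finite group $G$ form an elementary abelian 2-group $B^\times(G)$, and the problem of finding its rank $r(G)$ goes back to tom Dieck (\cite{dieck}, Section 1.5). Closed formulas are known for abelian groups (\cite{matsuda}), for $p$-groups (\cite{boucp}), and for some other solvable groups (\cite{barsotti}). For an arbitrary group, Yoshida (\cite{yoshida}) and Bouc (\cite{bouc}) describe $B^\times(G)$ by linear equations over $\F_2$, but these equations are far from independent. Boltje and Pfeiffer (\cite{bp}) solved Yoshida's equations by computer for the symmetric groups $S_3,\ldots,S_{12}$, and found the ranks
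$$3,\ 6,\ 10,\ 23,\ 34,\ 67,\ 110,\ 205,\ 320,\ 660\;.$$
To our knowledge, the growth rate of this sequence has not been determined before.

We show (Theorem~\ref{main}) that
$$r(S_n)=3^{n^2/36+o(n^2)}\;.$$
The same formula holds for $A_n$, and the right hand side bounds $r(G)$ for every subgroup $G$ of $S_n$. The corresponding question for the additive group of $B(S_n)$ is Pyber's conjecture (\cite{pyber}) that $S_n$ has $2^{n^2/16+o(n^2)}$ subgroups, proved recently by Roney-Dougal and Tracey (\cite{rdt}). So the additive rank is governed by 2-subgroups, and the multiplicative rank by 3-subgroups.

Following an idea of Yoshida, we first reduce the problem to counting the subgroups of $S_n$ which have no quotient of order 2. We then prove (Theorem~\ref{count}) that there are $3^{n^2/36+o(n^2)}$ of them. The closest earlier result is the count of $p$-subgroups in~\cite{rdt}, which gives this estimate for 3-subgroups. As in that paper, we build subgroups one orbit at a time, and treat long and short orbits separately. We control each step by counting irreducible characters of small degree. This leads to a question on quotients of transitive groups, which is answered in Section~\ref{trans}. The enumeration is carried out in Section~\ref{enum}.

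Section~\ref{conj} deals with the conjecture of Boltje and Pfeiffer (\cite{bp}) that $r(G)-1$ is at most the number of conjugacy classes of sections of order 2 of $G$. This conjecture implies the odd order theorem. It was proved in~\cite{bp} for solvable groups, and checked for finitely many others. We do not prove it in full. We prove it for all finite groups up to an error term (Theorem~\ref{bpthm}), and exactly for almost simple groups of large degree or large dimension (Corollary~\ref{bpcor}). Several of the results that we quote depend on the classification of finite simple groups.

\section{Review of Burnside rings and permutation groups}
All groups are finite, $\log$ is the logarithm to base 2, and $d(G)$ is the minimal number of generators of $G$.

\npar{Units of Burnside rings.}\label{units} For $u\in B(G)$ and $H\leq G$, let $u(H)$ be the mark of $u$ at $H$, that is, its number of $H$-fixed points. This identifies $B^\times(G)$ with a group of conjugation invariant functions from the subgroups of $G$ to $\{\pm1\}$. By Yoshida's criterion (\cite{yoshida}, Proposition 6.5), such a function $u$ is a unit if and only if $x\mapsto u(K\langle x\rangle)/u(K)$ is a homomorphism on $N_G(K)/K$, for every $K\leq G$. In particular, if $u$ is a unit and $K\trianglelefteq L\leq G$, then:
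\begin{itemize}
\item[(U1)] $u(L)=u(K)$ if $L/K$ has odd prime order.
\item[(U2)] $\prod_{K<H<L}u(H)=u(K)$ if $L/K$ has order 4.
\end{itemize}
These are the relations attached to abelian sections in the presentation of~\cite{bouc}. We use two of the operations of the biset functor $B^\times$ (see~\cite{boucp}). Deflation-restriction sends $u\in B^\times(G)$ to the unit $\Defres^G_{L/K}u:H/K\mapsto u(H)$ of $B(L/K)$. Tensor induction sends $v\in B^\times(H)$ to the unit of $B(G)$ given by
$$(\Ten_H^Gv)(K)=\prod_{g\in[K\backslash G/H]}v(K^g\cap H)\;.$$
If $P$ is a 2-group, then $r(P)$ is at most the number of rational irreducible representations of $P$ (\cite{boucp}), so $r(P)\leq|P|$.

\npar{Subdirect products.}\label{goursat} A group $J$ is {\em 2-perfect} if $J=O^2(J)$. Equivalently, it has no quotient of order 2, or it is generated by elements of odd order. By Goursat's lemma, a subdirect subgroup $J$ of $J_1\times T$ is determined by $K=J\cap J_1$, $N=J\cap T$, and an isomorphism $J_1/K\to T/N$. We also recall that the number of subspaces of $\F_q^d$ lies between $q^{\lfloor d^2/4\rfloor}$ and an absolute constant times $q^{d^2/4}$.

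\npar{Permutation groups.} Let $T$ be a subgroup of $S_m$, with $m\geq2$. The letter $c$ denotes an absolute constant in (P3) and (P4).
\begin{itemize}
\item[(P1)] An abelian section of $T$ has order at most $3^{m/3}$, and at most $p^{m/p}$ if it is a $p$-group (\cite{kp}). A solvable section is a quotient of a solvable subgroup, so it has order at most $24^{(m-1)/3}$ (\cite{dixon}).
\item[(P2)] $|\Irr(T)|\leq2^{m-1}$ (\cite{lp}).
\item[(P3)] If $T$ is transitive, then $d(T)\leq cm/\sqrt{\log m}$. The number of transitive subgroups of $S_m$ is at most $2^{cm^2/\sqrt{\log m}}$ (\cite{lmm}).
\item[(P4)] If $U$ has index $t\geq2$ in $T$, and $W$ is an $\F_pU$-module, then every submodule of $\Ind_U^TW$ is generated by at most $ct\dim W/\sqrt{\log t}$ elements (\cite{lmm}, \cite{tracey}).
\item[(P5)] If $T$ is primitive, then its composition length is at most $\frac83\log m-\frac43$ (\cite{gprv}). If moreover $m>3$, then $d(M)\leq\log m$ for all $M\trianglelefteq T$ (\cite{hrd}).
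\item[(P6)] If $T$ is primitive and $m\leq23$, then $T$ is affine, or almost simple with socle of index at most 6. In the affine case, a point stabilizer is $C_7$, $C_7\rtimes C_3$ or $GL_3(2)$ if $m=8$. If $m=16$, it is $GL_4(2)$ or its order is not divisible by 32. This is read off the classical list of primitive groups of small degree (see~\cite{dm}, Appendix B).
\end{itemize}

\npar{Generation.} The next two results are only used in Section~\ref{conj}.
\begin{itemize}
\item[(G1)] A finite completely reducible linear group of dimension $e$ is generated by at most $3e/2$ elements (\cite{kr}).
\item[(G2)] Suppose that $d=d(H)\geq3$, and that every proper quotient of $H$ needs fewer generators. Then either $H\cong V^k\rtimes H_0$, where $V$ is a faithful simple $\F_pH_0$-module and $k\geq d-2$, or the socle of $H$ is a product of at least $2^{d-3}$ non abelian simple groups. This is the structure theorem and the formula for the length of the socle in~\cite{dvl}, combined with the bound $|H^1(H_0,V)|<|V|$ of~\cite{ag} in the first case, and with the bound on generation probabilities of~\cite{dl} in the second.
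\end{itemize}

\section{The main theorem}
\begin{mth}{Theorem}\label{main}
\begin{enumerate}
\item Both $r(S_n)$ and $r(A_n)$ are equal to $3^{n^2/36+o(n^2)}$.
\item $r(G)\leq3^{n^2/36+o(n^2)}$, uniformly for all subgroups $G$ of $S_n$.
\end{enumerate}
\end{mth}
The upper bound will follow from the next result, proved in Section~\ref{enum}.

\begin{mth}{Theorem}\label{count}
The number of 2-perfect subgroups of $S_n$ is $3^{n^2/36+o(n^2)}$.
\end{mth}

\begin{mth}{Notation}
For a 2-perfect subgroup $J$ of $G$, let $\hat J/J$ be a Sylow 2-subgroup of $N_G(J)/J$. Call $J$ {\em active} if $\hat J$ has no quotient of odd prime order. Let $\alpha(G)$ be the number of conjugacy classes of active subgroups of $G$.
\end{mth}
The following estimate is in the spirit of Yoshida's decomposition of $B^\times(G)$ along 2-perfect subgroups (\cite{yoshida}). We give a direct proof.

\begin{mth}{Proposition}\label{size}
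For any finite group $G$, we have $\alpha(G)\leq r(G)\leq|G|_2\,\alpha(G)$.
\end{mth}
\pf Let $J$ be active, and $H=\hat J$. Set $v(H)=-1$, and $v(K)=1$ for $K<H$. If $K<H$, the map $x\mapsto v(K\langle x\rangle)$ on $N_H(K)/K$ is constant, unless $K\trianglelefteq H$ and $H/K$ is cyclic. In that case $H/K$ is a 2-group, and the map is its character of order 2. Hence $v\in B^\times(H)$.

The unit $u_J=\Ten_H^Gv$ has mark 1 at every subgroup containing no conjugate of $H$. Its mark at $H$ is $(-1)^{|N_G(H):H|}$. This is $-1$, because $J=O^2(H)$ gives $N_G(H)\leq N_G(J)$. Non conjugate subgroups $J$ give non conjugate subgroups $H$, so the units $u_J$ are independent by triangularity. Thus $\alpha(G)\leq r(G)$.

For the upper bound, it is enough by~\ref{units} to show that a unit $u$ is trivial if $\Defres^G_{\hat J/J}u$ is trivial for all active $J$. Otherwise, let $H$ be minimal with $u(H)=-1$, and set $J=O^2(H)$. After conjugation $J\leq H\leq\hat J$, so $J$ is not active. Let $K$ be a normal subgroup of odd prime index of $\hat J$. As $|\hat J:H|$ is a power of 2, the subgroup $H\cap K$ has odd prime index in $H$. Now (U1) contradicts the minimality of $H$.\qed

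\noindent{\bf Proof of Theorem~\ref{main}:} Assertion 2 follows from Proposition~\ref{size} and Theorem~\ref{count}, as $|G|_2\leq2^n$. Now let $G$ be $S_n$ or $A_n$, and $k=\lfloor(n-2)/3\rfloor$. The group generated by $k$ disjoint 3-cycles is inverted by an involution $z\in A_n$. If $J$ is any subgroup of this group, we can choose $\hat J$ containing $z$. Then $J=[J,z]$ lies in the derived subgroup of $\hat J$, so $J$ is active. Hence
$$r(G)\geq3^{\lfloor k^2/4\rfloor}/n!=3^{n^2/36+o(n^2)}\;.$$
This proves Assertion 1.\qed

\section{Quotients of transitive groups}\label{trans}
\begin{mth}{Notation}
For a group $Q$, let $s(Q)$ be the least number of irreducible complex characters of $Q$ whose kernels intersect trivially, with $s(1)=0$. The {\em basic groups} are $C_3$, $A_4$, $C_5$ and $A_5$, and their {\em degrees} are $3$, $4$, $5$ and $5$.
\end{mth}

\begin{mth}{Theorem}\label{quot}
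Let $Q$ be a quotient of a transitive group $T$ of degree $m$.
\begin{enumerate}
\item $s(Q)=o(m)$ as $m\to\infty$, uniformly in $T$ and $Q$.
\item Suppose that $T$ is 2-perfect and that the center of $Q$ has odd order. Then $s(Q)\leq m/6$, or $Q$ is a subdirect product of basic groups whose degrees add up to at most $m$.
\end{enumerate}
\end{mth}
The proof occupies this section. Let $V$ be a simple $\F_pT$-module, and $\delta_V$ its dimension over the field $\End_T(V)$. The module $V^k$ is generated by $s$ elements if and only if $k\leq s\delta_V$. A {\em $V$-section of $T$ of multiplicity $k$} is a quotient $M/N$ of normal subgroups of $T$ which is isomorphic to $V^k$ as a $T$-module. For a module $I$, let $\mu_V(I)$ be the largest $k$ such that $V^k$ is a subquotient of $I$. The function $\mu_V$ is subadditive on short exact sequences.

The first lemma is due to Gasch\"utz and \v Zmud' (see~\cite{zmud}).

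\begin{mth}{Lemma}\label{socle}
Let $s\geq1$ be an integer. If $k\leq s\delta_V$ for every homogeneous component $V^k$ of the abelian part of the socle of $Q$, then $s(Q)\leq s$.
\end{mth}
\pf Write the socle as $A\times E$, where $A$ is abelian and $E$ is a product of non abelian simple groups. The dual of $A$ is generated as a $Q$-module by $s$ characters $\lambda_i$. Let $\theta\in\Irr(E)$ be faithful, and let $\chi_i\in\Irr(Q)$ lie over $\lambda_i\times\theta$. No minimal normal subgroup of $Q$ is contained in the kernels of all the $\chi_i$.\qed

\npar{Blocks.}\label{blocks} Suppose that $T$ is transitive and imprimitive. Let $\Gamma$ be a minimal block of size $b>1$, with stabilizer $U$ of index $t=m/b$. The group $X$ induced by $U$ on $\Gamma$ is primitive. Let $K$ be the kernel of the action on the $t$ blocks, and $K^\Gamma\trianglelefteq X$ the group it induces on $\Gamma$. Choose a chief series of $X$ starting with $1=X_0<\cdots<X_l=K^\Gamma$.

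Let $M/N$ be a $V$-section of $T$ of multiplicity $k$. Then $MK/NK\cong V^{\bar k}$ for some $\bar k$. If $\bar k>0$, then $K$ acts trivially on $V$, and this is a $V$-section of the transitive group $T/K$ of degree $t$. We claim that
$$k\leq\bar k+\sum_W\mu_V(\Ind_U^TW)\;,\eqno(*)$$
where $W$ runs through the factors $X_i/X_{i-1}$ which are $p$-groups.

Indeed $K$ lies in $X^t$, and the subgroups $K_i=K\cap X_i^t$ are normal in $T$. If $W=X_i/X_{i-1}$ is abelian, then $K_i/K_{i-1}$ is a submodule of $\Ind_U^TW$. If not, the projection of $K_i/K_{i-1}\leq W^t$ on the first factor is normalized by $X$, so it is $1$ or $W$. By transitivity, $K_i/K_{i-1}$ is then trivial or a subdirect product of non abelian simple groups, so it has no abelian composition factor. Now $(*)$ follows by considering the series $(M\cap K_i)N/N$ in $M/N$.

\medskip\noindent{\bf Proof of Assertion 1 of Theorem~\ref{quot}:} By (P4), there is a function $\psi(t)=o(t)$ with $\psi(1)=1$ such that $\mu_V(\Ind_U^TW)\leq\delta_V\psi(t)\dim W$. We iterate $(*)$ until we reach a primitive group, and use (P5). This gives a chain of divisors $m=t_0>t_1>\cdots>t_h=1$ with
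$$k/\delta_V\leq3\sum_{i=1}^h\psi(t_i)\log(t_{i-1}/t_i)\;.$$
For $\eta>0$, there is a constant $C$ with $\psi(t)\leq\eta t+C$ for all $t$. Since $t_i\log(t_{i-1}/t_i)\leq t_{i-1}$, the sum is at most $2\eta m+C\log m$. So $k/\delta_V=o(m)$, and Lemma~\ref{socle} applies.\qed

For Assertion 2, only three kinds of modules matter. We call $V$ {\em small} if it is the trivial module $\F_3$, the trivial module $\F_5$, or a simple module of order 4 whose kernel $T_0$ has index 3 in $T$. In the last case we write $V=\F_4$.

\begin{mth}{Lemma}\label{ind}
Let $U$ be a subgroup of index $t\geq3$ of a group $T$, and $V$ a small module of characteristic $p$. Let $W$ be an $\F_pU$-module of dimension $a$, and $\mu=\mu_V(\Ind_U^TW)$.
\begin{enumerate}
\item If $p$ is odd, then $\mu\leq at/3$. If $p=3$ and $t\in\{4,5\}$, then $\mu\leq a$.
\item If $V=\F_4$ and $t=2^j$, then $\mu\leq\frac a2\binom{j}{\lfloor j/2\rfloor}$.
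\item If $V=\F_4$ and $t$ is not a power of 2, then $\mu\leq at/6$ for $t>3$, and $\mu\leq a$ for $t=3$.
\end{enumerate}
In particular $\mu\leq at/4$ if $V=\F_4$ and $t\geq4$.
\end{mth}
\pf Set $I=\Ind_U^TW$. If $Y\leq T$ has order prime to $p$, then taking $Y$-fixed points is exact, and the Mackey formula gives
$$\dim I^Y\leq a\,|Y\backslash T/U|\;.\eqno(**)$$
Recall also that in a transitive action of degree $t$, the orbits of a Sylow $q$-subgroup have length divisible by the $q$-part of $t$.

(1) If $p\nmid t$, then $t$ has a prime power divisor $q^i\geq3$, and we apply $(**)$ to a Sylow $q$-subgroup. This also gives the statement for $t\in\{4,5\}$. If $p\mid t$, the restriction of $I$ to a Sylow $p$-subgroup $P$ is a sum of modules induced from maximal subgroups $P_1$ of $P$. So it has a filtration by $at/p$ uniserial modules $\F_p[P/P_1]$, and $\mu\leq at/p$.

(2) We use an antichain argument, as in~\cite{kn} and~\cite{bkr}. A Sylow 2-subgroup $P$ of $T$ is transitive on $T/U$ and acts trivially on $V$. Choose a chain $P=P_0>\cdots>P_j=P\cap U$ with indices 2. The restriction of $I$ to $P$ has a filtration by $a$ copies of $\F_2[P/P_j]$. So it suffices to generate each submodule $L$ of $\F_2[P/P_j]$ by $\binom{j}{\lfloor j/2\rfloor}$ elements.

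Choose $g_i\in P_{i-1}-P_i$, and label the coset $g_1^{e_1}\cdots g_j^{e_j}P_j$ by $e\in\{0,1\}^j$. The {\em pivot} of a non zero vector is the lexicographically first label in its support. The dimension of a subspace is the number of its pivots. Suppose that $v$ has pivot $e$, with $e_i=1$. Set $x=g_1^{e_1}\cdots g_{i-1}^{e_{i-1}}$ and $y=xg_i^{-1}x^{-1}$. For each $l<i$, the element $y$ preserves the set of labels starting with $(e_1,\ldots,e_l)$. It sends each label $(e_1,\ldots,e_{i-1},1,f)$ to $(e_1,\ldots,e_{i-1},0,f)$. So the pivot of $yv$ is obtained from $e$ by changing $e_i$ to $0$.

It follows that $L$ is generated by one vector for each of its pivots which is maximal for the coordinatewise order. Sperner's theorem gives the bound.

(3) If $U\nleq T_0$, then $T_0$ is transitive on $T/U$. We apply $(**)$ to a Sylow subgroup of $T_0$ for an odd prime dividing $t$, and get $2\mu\leq at/3$.

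Suppose now that $U\leq T_0$, and set $t=3u$ and $I_0=\Ind_U^{T_0}W$. For a simple $\F_2T_0$-module $S$, the module $V$ is a composition factor of $\Ind_{T_0}^TS$ only if $S$ is trivial, and then it occurs once. Hence $\mu\leq\dim I_0^Y$ for every $Y\leq T_0$ of odd order. This gives $\mu\leq a$ if $u=1$, and $\mu\leq au/3$ if $u$ has an odd prime factor.

It remains to show that $\mu\leq au/2$ when $u\geq2$ is a power of 2. Let $P$ be a Sylow 2-subgroup of $T_0$. By the Frattini argument, it is normalized by a 3-element $g\notin T_0$. The group $P\langle g\rangle$ is transitive on $T/U$, so by restriction we can assume that $T=P\langle g\rangle$. Then $T_0=PY$, where $Y=\langle g^3\rangle$. Let $U_1$ be a maximal subgroup of $T_0$ containing $U$, of index $u_1$. Set $W_1=\Ind_U^{U_1}W$, so that $\dim W_1=au/u_1$.

If $u_1\geq4$, then $T_0$ acts on $T_0/U_1$ as a primitive affine group, and the image of $Y$ is a point stabilizer. So $Y$ has one fixed point, and at most $1+(u_1-1)/3\leq u_1/2$ orbits. By $(**)$ applied to $I_0=\Ind_{U_1}^{T_0}W_1$, we get $\mu\leq au/2$.

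If $u_1=2$, it suffices to show that $\mu_V(\Ind_{U_1}^TS)\leq1$ for each composition factor $S$ of $W_1$. If $S$ is non trivial, then $\Ind_{U_1}^{T_0}S$ has no trivial composition factor, as $U_1\trianglelefteq T_0$, so $V$ does not occur. If $S$ is trivial, the restriction of $\Ind_{U_1}^TS$ to $P$ is a sum of three uniserial modules. Hence $2\mu_V(\Ind_{U_1}^TS)\leq3$, as required.\qed

\begin{mth}{Lemma}\label{prim}
Let $X$ be a primitive group of degree $b$.
\begin{enumerate}
\item If $b\neq4$, then $X$ has at most $b/2$ composition factors of order 2.
\item If $X$ is 2-perfect, $b\geq6$ and $V$ is small, then every $V$-section of $X$ has multiplicity at most $b/6$.
\end{enumerate}
\end{mth}
\pf For $b\geq24$, both assertions follow from (P5), as $\frac83\log b-\frac43\leq b/2$ and $\lfloor\log b\rfloor\leq b/6$. For $b\leq23$ we use (P6).

If $X$ is almost simple, it has at most two composition factors of order 2. If it is also 2-perfect, it is cyclic modulo its socle, so the multiplicities are at most 1. If $X$ is affine of prime degree, then $X\leq C_b\rtimes C_{b-1}$, and both assertions are clear.

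For affine groups of degree $8$, $9$ and $16$, the number of composition factors of order 2 is at most $3$, $4$ and $8$ respectively. The only 2-perfect one of degree 9 is $\F_3^2\rtimes SL_2(3)$. This group and those of degree 8 have chief factors of pairwise distinct orders, so the multiplicities are at most 1. In degree 16 the socle is not small, so a $V$-section is isomorphic to a section of $GL_4(2)$. This group has order $2^6\cdot3^2\cdot5\cdot7$ and non abelian Sylow 2-subgroups, so the multiplicity is at most 2.\qed

The 2-perfect transitive groups of degree between 2 and 5 are exactly the basic groups. In particular $t\geq3$ in~\ref{blocks} when $T$ is 2-perfect.

\begin{mth}{Lemma}\label{odd}
Let $T$ be a 2-perfect transitive group of degree $m$, and $V=\F_p$ the trivial module, with $p\in\{3,5\}$. Let $M/N$ be a $V$-section of multiplicity $k>m/6$. Then one of the following holds:
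\begin{enumerate}
\item $m\in\{4,5\}$ and $k=1$.
\item $p=3$, $T$ is a 3-group, $k=(m+3)/6$, and $M=T$.
\end{enumerate}
\end{mth}
\pf We argue by induction on $m$. If $T$ is primitive, it is basic by Lemma~\ref{prim}, and the result is clear. Otherwise we use the notation of~\ref{blocks}. By induction $\bar k\leq t/3$.

Let $a$ be the number of composition factors of order $p$ of $X$. By $(*)$ and Lemma~\ref{ind}, we have $bt/6<k\leq(a+1)t/3$, so $2a\geq b-1$. The exponent of $p$ in $b!$ is at most $(b-1)/(p-1)$. Hence $p=3$, $b=2a+1$, and $X$ contains a Sylow 3-subgroup of $S_b$. A primitive group containing a 3-cycle contains the alternating group. As $a\geq1$ and $b$ is odd, this forces $b=3$.

So at most one module $W$ occurs in $(*)$, and it has dimension 1. From $t/2<k\leq\bar k+t/3$ we get $\bar k>t/6$. If $t\in\{4,5\}$, then $k\leq1+1\leq m/6$, which is excluded. By induction $T/K$ is a 3-group, $\bar k=(t+3)/6$, and $MK=T$. Then $m/6<k\leq(m+3)/6$, and the right hand side is an integer. Thus $k=(m+3)/6$.

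In particular $k>\bar k$, so $\Ind_U^TW$ has a trivial composition factor. Its restriction to $K$ is a sum of conjugates of $W$, so $K$ acts trivially on $W$. Hence $K\leq C_3^t$, and $T$ is a 3-group. The group $T/N$ is generated by its central subgroup $M/N$ and by $KN/N$, so it is elementary abelian. It is therefore a $V$-section of multiplicity at least $k$. By what we have just shown, its multiplicity is $(m+3)/6$ too, so $M=T$.\qed

\begin{mth}{Lemma}\label{even}
Let $T$ be a 2-perfect transitive group of degree $m$, and $V=\F_4$, with kernel $T_0$. Let $M/N$ be a $V$-section of multiplicity $k>m/6$. Then $m$ is a power of 2, $k=\lceil m/6\rceil$, and $M=T_0$.
\end{mth}
\pf We argue by induction on $m$. If $T$ is primitive, then $T=A_4$ by Lemma~\ref{prim}, and the result is clear. Otherwise we use~\ref{blocks} and Lemma~\ref{ind}. By induction $\bar k\leq t/4$, and $\bar k\leq t/6$ unless $t$ is a power of 2. In particular $\bar k=0$ if $t=3$. We first show that $b\in\{2,4\}$, that $K$ is an elementary abelian 2-group, that $\bar k>t/6$, and that $k=\lceil m/6\rceil$.

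Suppose that $b\notin\{2,4\}$, and let $a$ be the number of composition factors of order 2 of $X$. By Lemma~\ref{prim} we have $a\leq\lfloor b/2\rfloor$, hence $a+1\leq2b/3$. Then $k\leq a\leq m/6$ if $t=3$, and $k\leq(a+1)t/4\leq m/6$ if $t\geq4$. Both are excluded.

Suppose that $b=4$. If $K^\Gamma=S_4$ and $W$ is the chief factor of order 4, then $K$ acts through $S_3$ on each of its composition factors in $\Ind_U^TW$, so $\mu_V(\Ind_U^TW)=0$. Thus, whatever $K^\Gamma$ is, at most one term of the sum in $(*)$ is non zero, and it has $\dim W\leq2$. This gives $k\leq2$ if $t=3$, and $k\leq t/6+t/3$ if $t>3$ is not a power of 2. It gives $k\leq t/4+3t/8$ if $t\geq8$ is a power of 2. Since $k>2t/3$, we are left with
$$t=4\;,\qquad\bar k=1\;,\qquad k=3\;,\qquad\dim W=2\;.$$
As $\bar k>0$, the group $K$ acts trivially on $V$, which occurs in $\Ind_U^TW$. This excludes $K^\Gamma\geq A_4$, so $K$ is elementary abelian.

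Suppose that $b=2$, so that $K$ is elementary abelian. The case $t=3$ gives $k\leq1=m/6$, and is excluded. If $t\notin\{3,4,16\}$, then $k-\bar k\leq t/6$. Indeed, for powers of 2, Lemma~\ref{ind} gives $k-\bar k\leq1$ if $t=8$, and $k-\bar k\leq5t/32$ if $t\geq32$. So $\bar k>t/6$, and $k<m/6+1$ by induction. If $t=4$, then $\bar k$ and $k-\bar k$ are at most 1, and $k\geq2$. If $t=16$, they are at most 3, and $k\geq6$. In these two cases equality holds throughout, so again $\bar k>t/6$ and $k=\lceil m/6\rceil$.

Now by induction $t$ is a power of 2, hence so is $m$, and $MK=T_0$. The group $T_0/N$ is generated by its central subgroup $M/N$ and by $KN/N$, so it is elementary abelian. As a module for $T/T_0\cong C_3$, it has no trivial summand, since $T$ is 2-perfect. So it is a $V$-section of multiplicity at least $k$. By the above, its multiplicity is $\lceil m/6\rceil$, and $M=T_0$.\qed

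\noindent{\bf Proof of Assertion 2 of Theorem~\ref{quot}:} The result is clear for $m\leq5$. Let $m\geq6$ and $Q=T/N$, and assume that $s(Q)>m/6$. By Lemma~\ref{socle}, the socle of $Q$ has a homogeneous component $M/N\cong V^k$ with
$$k/\delta_V>\lfloor m/6\rfloor\geq m/12\;.$$
Set $|\End_T(V)|=p^e$. By (P1) we have $ke\delta_V\leq m/p$, so $pe\delta_V^2<12$. If $\delta_V>1$, then $p=\delta_V=2$ and $e=1$, so $T$ maps onto $GL_2(2)\cong S_3$, which is impossible. Thus $\delta_V=1$. Then $k>m/6$, so $pe<6$.

Now $|V|\neq2$, as the center of $Q$ has odd order. Moreover $T$ acts trivially on any module of order 3 or 5. So $V$ is small. By Lemmas~\ref{odd} and~\ref{even}, the group $Q$ is $C_3^k$ or $\F_4^k\rtimes C_3$, and the latter is a subdirect subgroup of $A_4^k$. Finally (P1) gives $3k\leq m$ in the first case, and $4k\leq m$ in the second.\qed

\section{Enumeration of 2-perfect subgroups}\label{enum}
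\begin{mth}{Lemma}\label{chars}
Let $J$ be a subgroup of $S_x$ whose orbits have length at most $m_0$. The number of irreducible characters of $J$ of degree at most $D$ is at most
$$3^{x/3}\,(1+x\cdot m_0!)^{\log D}\;.$$
\end{mth}
\pf Let $\Delta_1,\ldots,\Delta_h$ be the orbits. Let $J_i$ be the normal subgroup of elements supported on $\Delta_1\cup\cdots\cup\Delta_i$, so that $J_i/J_{i-1}$ embeds in $\Sym(\Delta_i)$. Each character to be counted is the last term of a sequence $\theta_i\in\Irr(J_i)$, $0\leq i\leq h$, in which $\theta_i$ lies over $\theta_{i-1}$. As $\theta_{i-1}(1)$ divides $\theta_i(1)$, the degree increases at most $\log D$ times.

Given $\theta_{i-1}$, there are at most $m_0!$ choices for $\theta_i$. Those of the same degree are the extensions of $\theta_{i-1}$. By Gallagher's theorem, their number is zero or the number of linear characters of $J_i/J_{i-1}$. This is at most $3^{|\Delta_i|/3}$ by (P1). The bound follows by summing over the possible sets of indices at which the degree increases.\qed

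\begin{mth}{Lemma}\label{basic}
A direct product of basic groups whose degrees add up to at most $x$ has at most $3^{x^2/36+O(x\log x)}$ subdirect subgroups.
\end{mth}
\pf Let $J$ be a subdirect subgroup of $C_3^a\times A_4^b\times C_5^c\times A_5^e$. Its projection on $A_5^e$ is a product of diagonal copies of $A_5$, for which there are $2^{O(x\log x)}$ choices. Its projections on $C_3^a\times A_4^b$, on $C_5^c$ and on $A_5^e$ have pairwise no common composition factor, so $J$ is their direct product.

Up to conjugation, the first projection is $E\rtimes F$, where $F\leq C_3^{a+b}$ and $E$ is an $F$-submodule of $\F_4^b$. The last $b$ coordinate forms are non zero on $F$. We sort them into classes of forms which agree on $F$ up to sign, say of sizes $b_1,\ldots,b_h$. There are $2^{O(x\log x)}$ choices for the classes and the signs. Once these are fixed, $F$ lies in a given $\F_3$-space of dimension $a+h$, and $E$ is a direct sum of $\F_4$-subspaces of the isotypic components $\F_4^{b_i}$.

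Now $\sum b_i^2\leq(b-h)^2+2b$. So, up to $O(x\log x)$, the logarithm to base 3 of the number of groups $J$ is at most the maximum over $h$ of
$$\frac{(a+h)^2+(b-h)^2\log_34+c^2\log_35}{4}\leq\frac{\big(3(a+h)+4(b-h)+5c\big)^2}{36}\;.$$
The right hand side is at most $x^2/36$.\qed

\noindent{\bf Proof of Theorem~\ref{count}:} The subgroups of $C_3^{\lfloor n/3\rfloor}$ give the lower bound. For the upper bound, fix $\varepsilon>0$.

\smallskip\noindent{\em Step 1: long orbits.} Let $Q$ be a quotient of a transitive group of degree $m$, with solvable radical $R$. At most $|R|^{d(Q)}$ automorphisms of $Q$ act trivially on $Q/R$, and this number is $2^{o(m^2)}$ by (P1) and (P3). The group $\Aut(Q/R)$ acts faithfully on the socle of $Q/R$. This socle is a product of at most $m$ non abelian simple groups, each generated by two elements, so $|\Aut(Q/R)|\leq(m!)^3$. Thus $|\Aut(Q)|=2^{o(m^2)}$.

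By (P3) and Theorem~\ref{quot}, we can therefore choose $m_0$ with the following property. For $m>m_0$, there are at most $2^{\varepsilon m^2}$ transitive subgroups of $S_m$, and their quotients $Q$ satisfy $s(Q)\leq\varepsilon m$ and $|\Aut(Q)|\leq2^{\varepsilon m^2}$. From now on, implied constants may depend on $m_0$.

\smallskip\noindent{\em Step 2: ordering the orbits.} Let $J$ be a 2-perfect permutation group and $\Delta$ one of its orbits. Let $T_\Delta$ be the group induced on $\Delta$, and $N_\Delta=J\cap\Sym(\Delta)$. Let $Z_\Delta/N_\Delta$ be the Sylow 2-subgroup of the center of $T_\Delta/N_\Delta$, and set $Q_\Delta=T_\Delta/Z_\Delta$.

The center of $Q_\Delta$ has odd order. Indeed, let $z$ be a 2-element of $T_\Delta/N_\Delta$ with central image in $Q_\Delta$. Then $g\mapsto[g,z]$ is a homomorphism from a 2-perfect group to a 2-group, so $z$ is central and has trivial image.

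For any set of orbits, $J$ is a normal subgroup of 2-power index of $J\prod_\Delta Z_\Delta$, the product being taken over that set. Hence
$$J=O^2\Big(J\prod_\Delta Z_\Delta\Big)\;.\eqno(\dagger)$$
Call $\Delta$ {\em light} if $s(Q_\Delta)\leq|\Delta|/6$.

Now let $J$ be a 2-perfect subgroup of $S_n$. We delete orbits one at a time, each time replacing the group by the one it induces on the remaining points. We first delete the orbits of length greater than $m_0$. Then we delete a light orbit of the current group, as long as there is one. Read backwards, this gives a chain
$$\Omega_0\subset\Omega_1\subset\cdots\subset\Omega_h=\{1,\ldots,n\}\;,$$
and 2-perfect groups $J_i$ induced by $J$ on $\Omega_i$. There are at most $(n+1)^n$ such chains, and we fix one of them. Set $x_i=|\Omega_i|$.

\smallskip\noindent{\em Step 3: the group $J_0$.} Its orbits have length at most $m_0$, and none of them is light. There are $2^{O(n\log n)}$ choices for these orbits $\Delta$ and the pairs $(T_\Delta,Z_\Delta)$. By $(\dagger)$, the group $J_0$ is then determined by its image in $\prod_\Delta Q_\Delta$, which is subdirect. By Theorem~\ref{quot}, each $Q_\Delta$ is a subdirect product of basic groups of total degree at most $|\Delta|$. By Lemma~\ref{basic}, there are at most $3^{x_0^2/36+O(n\log n)}$ choices for $J_0$.

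\smallskip\noindent{\em Step 4: adding an orbit.} Suppose that $J_{i-1}$ is given, and set $\Delta=\Omega_i-\Omega_{i-1}$ and $m=|\Delta|$.

If $m\leq m_0$, then $\Delta$ is light for $J_i$. By $(\dagger)$ and~\ref{goursat}, the group $J_i$ is determined by $T_\Delta$, $Z_\Delta$, a normal subgroup $K$ of $J_{i-1}$, and an isomorphism $J_{i-1}/K\to Q_\Delta$. Apart from $K$, the number of choices is bounded. The group $K$ is the intersection of the kernels of $s(Q_\Delta)\leq m/6$ irreducible characters of $J_{i-1}$, each of degree at most $m_0!$. By Lemma~\ref{chars}, the number of choices for $J_i$ is at most
$$n^{O(1)}\,3^{x_{i-1}m/18}\leq n^{O(1)}\,3^{(x_i^2-x_{i-1}^2)/36}\;.$$

If $m>m_0$, then $J_i$ is determined by $T_\Delta$, $N_\Delta$, a normal subgroup $K$ of $J_{i-1}$, and an isomorphism $J_{i-1}/K\to T_\Delta/N_\Delta$. Both $N_\Delta$ and $K$ are intersections of $\lfloor\varepsilon m\rfloor$ kernels of irreducible characters, of $T_\Delta$ and $J_{i-1}$ respectively. By (P2) and Step 1, there are at most $2^{4\varepsilon mn}$ choices for $J_i$.

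\smallskip
Multiplying these bounds, we find at most $3^{n^2/36+O(n\log n)}\,2^{4\varepsilon n^2}$ groups $J$. As $\varepsilon$ is arbitrary, Theorem~\ref{count} follows, and with it Theorem~\ref{main}.\qed

\section{The conjecture of Boltje and Pfeiffer}\label{conj}
\begin{mth}{Notation}
Let $G$ be a non trivial finite group.
\begin{itemize}
\item $\nu(G)$ is the number of conjugacy classes of pairs of subgroups $K<H$ of $G$ with $|H:K|=2$.
\item $\lambda(G)$ is the number of subgroups of $G$ having a quotient of order 4.
\item $\sigma_p(G)$ is the largest rank of an elementary abelian $p$-section of $G$, and
$$\rho(G)=\max_p\,\min\Big(\sigma_p(G),\sqrt{\log_p|G|}\Big)\;.$$
\end{itemize}
\end{mth}
Note that $1\leq\rho(G)\leq\sqrt{\log|G|}$. The conjecture of~\cite{bp} is the inequality $r(G)-1\leq\nu(G)$. It is shown there to be an equality for the generalized dihedral groups $C_3^k\rtimes C_2$. For these groups both sides grow like $|G|^{\frac14\log_3|G|}$, much faster than the error term below.

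\begin{mth}{Theorem}\label{bpthm}
For any non trivial finite group $G$,
$$r(G)-1\leq\nu(G)-\frac{\lambda(G)}{2|G|^2}+|G|^{22\rho(G)}\;.$$
In particular $r(G)-1\leq\nu(G)+|G|^{22\sqrt{\log|G|}}$.
\end{mth}
\pf Write $\lambda=\lambda(G)$ and $\rho=\rho(G)$, and let $\pi$ be the number of non trivial perfect subgroups of $G$. List the conjugacy classes of subgroups of $G$ by non decreasing order. Call a class {\em leading} if it is the first one at which some unit has mark $-1$. There are $r(G)$ leading classes. By (U1), a group in a leading class is perfect or has a subgroup of index 2.

Let $L/K$ be a section of order 4. The number of subgroups strictly between $K$ and $L$ is odd, so some class contains an odd number of them. By (U2), the last such class is not leading, although its members have a subgroup of index 2. A given class arises in this way from at most $|G|^2$ subgroups $L$. Hence
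$$\nu(G)\geq\big(r(G)-1-\pi\big)+\lambda/|G|^2\;.$$
At most $|G|^{22\rho}$ subgroups $H$ satisfy $d(H)\leq22\rho$. So it suffices to show that at most $\lambda/(2|G|^2)$ perfect subgroups $H$ satisfy $d(H)>22\rho$.

Let $H$ be such a subgroup, and apply (G2) to a quotient $\overline H$ of minimal order with $d(\overline H)=d(H)$. A product of $k$ non abelian simple groups contains $C_2^k$, so if it is a section of $G$, then $k\leq\rho^2$. This rules out the second case of (G2). Hence $\overline H=V^k\rtimes H_0$, where $V$ is a faithful simple $\F_pH_0$-module and $k\geq20\rho$. As $\sigma_p(G)\geq k>\rho$, we have $|G|\leq p^{\rho^2}$. Set $e=\dim_{\F_p}V$.

The group $H_0$ is perfect and non trivial. By the odd order theorem (\cite{ft}) and Burnside's transfer theorem, it has a subgroup $Y$ of order 4. Set $E=\End_{H_0}(V)$ and $E'=\End_Y(V)$. Then $\dim_{\F_p}E'\geq e^2/4$. For odd $p$, this holds because $Y$ has four irreducible characters. For $p=2$, it holds because an $\F_2Y$-module embeds in a free module with the same socle. Moreover $E'\neq E$. Otherwise $Y\subseteq E$, so $H_0$ centralizes $Y$ and lies in the field $E'=E$, which is absurd. Thus $|E'|\geq|E|^2$.

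Set $a=\lfloor k/3\rfloor$, and consider the graphs in $V^k$ of the maps $f\in\Hom_Y(V^{k-a},V^a)$. The graph of $f$ lies in a maximal $H_0$-submodule if and only if $\varphi f$ is $H_0$-linear for some non zero $\varphi\in\Hom_{H_0}(V^a,V)$. For a given $\varphi$, this happens for a proportion $(|E|/|E'|)^{k-a}$ of the maps $f$, and there are fewer than $|E|^a$ maps $\varphi$. So at least half of the graphs generate $V^k$ as an $H_0$-module. Since $a(k-a)\geq k^2/5$, their number is at least
$$\tfrac12\,p^{k^2e^2/20}\geq p^{k^2e^2/40}\geq|G|^{10e^2}\;.$$
For each such graph $A$, let $L$ be the preimage of $A\rtimes Y$ in $H$. These subgroups $L$ are distinct, and each has a quotient of order 4. By (G1), the group $H$ is generated by $L$ and at most $3e/2$ further elements.

Counting the pairs $(H,L)$ in two ways, we find at most $\lambda|G|^{3e/2-10e^2}$ subgroups $H$ for each value of $e$. The sum over $e\geq1$ is at most $\lambda/(2|G|^2)$, as required.\qed

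\begin{mth}{Corollary}\label{bpcor}
There is an integer $n_0$ such that $r(G)-1\leq\nu(G)$ for every almost simple group $G$ whose socle is an alternating group of degree $n\geq n_0$, or a classical group of dimension $n\geq n_0$ over an arbitrary finite field.
\end{mth}
\pf The group $A_n$ contains an elementary abelian 2-group of rank $2\lfloor n/4\rfloor$. So in the first case $\nu(G)\geq2^{n^2/16+o(n^2)}$. As $3^{1/36}<2^{1/16}$, Theorem~\ref{main} gives the result.

In the second case, let $q=p^f$ be the size of the field, and set $N=fn^2$, so that $|G|\leq p^{O(N)}$. For a prime $\ell\neq p$, a finite $\ell$-group of matrices in characteristic $p$ is completely reducible. Subgroups of the outer automorphism group of the socle need a bounded number of generators, so (G1) gives $\sigma_\ell(G)=O(n)$. Hence $\rho(G)=O(\sqrt N)$, and $|G|^{22\rho(G)}\leq p^{O(N^{3/2})}$.

On the other hand, $G$ has a section $PSL_h(q)$ with $h\geq n/2-1$. This section contains $SL_{h-4}(q)\times SL_3(q)$. It therefore contains the direct product of an elementary abelian $p$-group of rank $f\lfloor(h-4)^2/4\rfloor$ and a group of order 4. So for large $n$ we have $\lambda(G)\geq p^{\gamma N^2}$, where $\gamma>0$ is an absolute constant. Theorem~\ref{bpthm} now gives the result.\qed

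\end{document}
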